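# The Bröcker–Prestel principle for all algebras with involution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an involution on a central simple algebra over a real field is weakly isotropic if and only if it is so over the real closures and over the henselizations at the real valuations of bad reduction. There is no restriction on the index, the kind of the involution, or the field. The proof goes through a local–global principle for arbitrary systems of quadratic forms. As applications, we prove a weak Springer theorem for algebras of 2-power index, and we answer negatively a question of Parimala, Sridharan and Suresh on odd-degree extensions.

## 1. Introduction

All fields have characteristic 0. An *algebra with involution* $(A,\sigma)$ over $F$ is as in [KMRT]: the centre of $A$ is $F$ or a quadratic étale algebra, its $\sigma$-fixed part is $F$, and $A$ has no nontrivial $\sigma$-stable ideal. We call $\sigma$ *weakly isotropic* if $\sum_i\sigma(x_i)x_i=0$ for some $x_i\in A$, not all zero, and *strongly anisotropic* otherwise. If $\sigma$ is adjoint to a hermitian or skew-hermitian form $h$, weak isotropy means that some multiple $N\times h$ is isotropic.

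A valuation is *real* if its residue field is formally real. We write $F_v$ for the henselization at a valuation $v$, and $F_P$ for the real closure at an ordering $P$.

### Previous results

Bröcker [Br] and Prestel [Pr] proved that a quadratic form over a real field is weakly isotropic if it is so over every $F_P$ and over every $F_v$ with $v$ real and nontrivial. Schülting [Sc] showed that real prime divisors suffice for real function fields.

For involutions, the principle was known for the first kind in the following cases.

- Lewis, Scheiderer and Unger [LSU] treated fields with the effective diagonalization property, where orderings suffice.
- Astier and Unger [AU1] treated algebras of index at most 2, and more generally algebras of index at most 2 over the pythagorean closure. This covers SAP fields. They also treated decomposable involutions.
- Kulshrestha [Ku] gave a version using gauges, again in index 2.

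The proof in [AU1] splits the algebra generically, and depends on the index 2 case of the open anisotropic splitting conjecture. To my knowledge, the principle has remained open in arbitrary index.

### New results

Say that $(A,\sigma)$ has *good reduction* at $v$ if $A\otimes F_v$ contains a *good order*. This means a $\sigma$-stable subalgebra $\Lambda$ over the valuation ring, spanned by a basis of $A\otimes F_v$, whose reduction is an algebra with involution over the residue field. Otherwise the reduction is *bad*. The reduction at the trivial valuation is good.

**Theorem A.** *Let $(A,\sigma)$ be any algebra with involution over a real field $F$. Then $\sigma$ is weakly isotropic if and only if it is weakly isotropic over every $F_P$, and over $F_v$ for every real valuation $v$ of bad reduction.*

The condition at $P$ says that $\operatorname{sign}_P\sigma<\deg A$. For the adjoint involution of a quadratic form, bad reduction forces at least two residue forms, so Theorem A contains the sharp form of the classical theorem.

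Call a quadratic map $Q:V\to W$ between finite-dimensional spaces *weakly universal* if every element of $W$ is a sum of values of $Q$.

**Theorem B.** *A quadratic map over a real field $F$ is weakly universal if and only if it is so over every $F_P$, and over $F_v$ for every nontrivial real valuation $v$.*

This also gives a local–global principle for sums of hermitian squares (Corollary 4.3).

For $F$ finitely generated over $K$, a *prime divisor* is a discrete valuation of $F$, trivial on $K$, whose residue field has transcendence degree one less than that of $F$.

**Theorem C.** *Let $F$ be real and finitely generated over $K=\mathbb Q$ or $K=\mathbb R$. An algebra with involution over $F$ is weakly isotropic if and only if it is so over $F_P$ for every archimedean ordering $P$, and over the completion $\widehat F_u$ at every real prime divisor $u$.*

Whether anisotropic involutions of the first kind stay anisotropic over odd-degree extensions is a well-known open problem. Parimala, Sridharan and Suresh [PSS] proved this in index 2 and gave a unitary counterexample. They asked whether anisotropy is preserved by extensions of degree prime to $2\operatorname{ind}A$; this is question (i′) of [BQ]. Nokhodkar [No] recently proved it for Galois extensions, and records the general question as open.

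**Theorem D.**

(a) *If $\operatorname{ind}A$ is a power of 2, a strongly anisotropic involution on $A$ stays strongly anisotropic over every extension of odd degree. This applies to all involutions of the first kind.*

(b) *There is a division algebra of degree 3 with unitary involution $(D,\sigma)$ over $\mathbb Q(t)$ with the following property. All hermitian forms $N\times\langle1\rangle$ over it are anisotropic, but for every odd $n\ge3$ one of them becomes isotropic over an extension of degree $n$.*

Taking $n=5$ in (b) answers the question of [PSS] negatively. The problem for ordinary anisotropy and involutions of the first kind is not settled here.

### The method

The method has a parallel in work of Astier and Unger [AU2]. The Witt group $W(A,\sigma)$ has no product. They treat it as a module over $W(F)$, trace its prime submodules back to orderings of $F$, and normalize signatures by a single reference form.

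We work with the values of a form instead of its Witt class. The space of values is a module over the sums of squares of $F$. Maximal cones take the place of prime submodules, and a single reference vector turns such a cone into a place of $F$. The algebra is never split.

In dimension one, maximal cones are, up to sign, Prestel's semiorderings [Pr]. Measuring elements by the growth of their powers is in the spirit of Strassen [St].

### Facts about valuations

We use standard valuation theory [EP], in particular the following.

**(V1)** Let $F$ be a valued field and $k'$ an extension of its residue field. Then $F$ has a henselian extension $L$ with residue field $k'$ and divisible value group. If $k'$ is real closed, so is $L$. If $k'$ carries a henselian valuation, the composite valuation on $L$ is henselian.

**(V2)** In a henselian valuation ring of residue characteristic 0, every subfield is contained in a field of representatives of the residue field.

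**(V3)** A henselian valuation on a real field is real.

## 2. Cones

Let $\Sigma$ be the set of sums of squares in $F$, and put $\Sigma^\times=\Sigma\setminus\{0\}$, a multiplicative group. A *cone* in a finite-dimensional space $W$ is a subset $C\ni0$ with $C+C\subseteq C$ and $\Sigma C\subseteq C$. Every scalar is a difference of two squares, so $C\cap-C$ is a subspace. In particular, a cone containing a basis and its negative equals $W$.

For a quadratic map $Q:V\to W$, let $C(Q)$ be the cone of sums of values, and put $b(x,y)=Q(x+y)-Q(x)-Q(y)$. By the last observation, weak universality is preserved by field extension.

Call $Q$ *strongly anisotropic* if $\sum Q(x_i)=0$ forces all $x_i=0$. If $W\neq0$, such a map is not weakly universal. A zero $x$ of $Q$ is *nonsingular* if $b(x,V)=W$.

**Lemma 2.1.** *Let $F$ be real and $C(Q)\ne W$. Then $C(Q)$ lies in a maximal proper cone $M$. Put $M^0=M\cap-M$. Then:*

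(a) $M\cup-M=W$;

(b) *if $Q(x)\in M^0$, then $b(x,V)\subseteq M^0$.*

*Proof.* The union of a chain of proper cones is proper, since otherwise one member contains a basis and its negative. So $M$ exists by Zorn's lemma.

If $z\notin M$, then $M+\Sigma z=W$. Thus $-z=m+sz$ with $m\in M$ and $s\in\Sigma$, and $-z=m/(1+s)\in M$. This proves (a).

Suppose $Q(x)\in M^0$ and $z=b(x,y)\notin M^0$. Changing the sign of $y$ if necessary, assume $-z\notin M$. Then $-Q(y)=m-sz$ with $m\in M$ and $s\in\Sigma$. Hence
$$Q\big((1+s)x-y\big)=(1+s)^2Q(x)-z-m .$$
This gives $-z\in M$, a contradiction. ∎

**Corollary 2.2.** *Let $F$ be real.*

(a) *$Q$ is weakly universal if and only if some multiple $N\times Q:V^N\to W$ has a nonsingular zero.*

(b) *Let $L$ be a valued field having $F$ as a field of representatives. If $Q$ is not weakly universal, neither is $Q_L$.*

*Proof.* (a) Lemma 2.1(b), applied to $N\times Q$, gives "if". Conversely, write the vectors of a basis of $W$ and their negatives as sums of values $Q(x_i)$. All these $x_i$ together form a zero of a multiple of $Q$. It is nonsingular because the vectors $b(x_i,x_i)=2Q(x_i)$ span $W$.

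(b) By Lemma 2.1(b), $V^0=Q^{-1}(M^0)$ is a subspace, and $Q$ induces a quadratic map $Q':V/V^0\to W/M^0\neq0$. If a sum of elements of $M$ lies in $M^0$, so does each term. Hence $Q'$ is strongly anisotropic.

A nontrivial zero of a multiple of $Q'_L$ could be scaled to have integral coordinates, one of them a unit, and then reduced. So $Q'_L$ is strongly anisotropic too. Therefore neither $Q'_L$ nor $Q_L$ is weakly universal. ∎

Thus Theorem B is a Hasse principle for nonsingular zeros of multiples of a system. Nonsingularity cannot be dropped. The field $\mathbb Q(\sqrt2)$ has no nontrivial real valuation, and the pair $(x_1^2+\sqrt2x_2^2,\ x_3^2-\sqrt2x_4^2)$ has a nontrivial zero over both real closures. Yet this pair is strongly anisotropic.

## 3. Proof of Theorem B

Suppose $Q$ is not weakly universal. We must find $F_P$ or $F_v$ over which this remains true. If the values of $Q$ do not span $W$, any $F_P$ will do, so assume that they span.

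### Step 1. A reference vector

Take $M$ as in Lemma 2.1, and write $x\le y$ if $y-x\in M$. This is a total preorder on $W$, preserved by addition and by multiplication by $\Sigma$. Choose a basis $e_1,\dots,e_d$ of $W$ inside $M$, and put
$$w=e_1+\dots+e_d .$$
Then $w\notin M^0$, since otherwise every $e_l$ lies in $M^0$. For $s,t\in\Sigma$ define
$$s\preceq t\iff sw\le tw .$$
Since $M^0$ is a subspace not containing $w$, this is a total order. It is compatible with addition and multiplication, and $s\preceq s+t$.

For $a\in F$ and $t\in\Sigma^\times$ we have $(t\mp a)^2/t\in\Sigma$. Therefore
$$\pm2ax\le(t+a^2/t)\,x\qquad\text{whenever }x\ge0. \tag{1}$$
Since $0\le e_l\le w$, it follows that
$$a^2\preceq t^2\ \Longrightarrow\ \pm ae_l\le tw. \tag{2}$$

### Step 2. A valuation ring and an absolute value

For $g\in 2+\Sigma$ put
$$O_g=\{a\in F: a^2\preceq g^n\text{ for some }n\ge0\}.$$
This is a ring containing $\mathbb Q$, because $(a+a')^2\preceq2a^2+2a'^2$. It is a valuation ring, because $a^2\preceq1$ or $a^{-2}\preceq1$ for $a\neq0$.

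Fix a basis of $V$, and let $E\subseteq F$ be the subfield generated by the coefficients of $Q$. The valuation ring $O_2\cap E$ has finite rank, so its overrings in $E$ form a finite chain. The rings $O_g\cap E$ belong to this chain. Their union is $E$, since $a\in O_{2+a^2}$. We may therefore fix $g$ with
$$E\subseteq O:=O_g .$$
The maximal ideal of $O$ is $\mathfrak m=\{a:a^2\preceq g^{-n}\text{ for all }n\}$. The residue field $k=O/\mathfrak m$ contains $E$, so $Q_k$ is defined.

By Hölder's theorem, the convex subgroup of $\Sigma^\times$ generated by $g$ has an order-preserving homomorphism $\lambda$ to $\mathbb R$ with $\lambda(g)=1$. Put $|a|=\exp\lambda(a^2)$ for $a\in O^\times$, and $|a|=0$ for $a\in\mathfrak m$. This function on $O$ is multiplicative, and
$$|a+a'|\le|2|\max(|a|,|a'|).$$
For $a\in\mathfrak m$ and all $n\in\mathbb Z$ we have $(1+a)^n\in1+\mathfrak m$, so $|1+a|^n\le|2|$. Thus $|1+a|=1$, and $|\cdot|$ descends to $k$.

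By Artin's standard lemma, a positive power of a multiplicative function satisfying the displayed inequality is an absolute value. It is nontrivial since $|g|>1$. Let $\widehat k$ be the completion of $k$.

### Step 3. A cone over $k$ compatible with the absolute value

Let $W_O=\bigoplus Oe_l$. By (2), each $x\in W_O$ satisfies $\pm x\le g^rw$ for some $r$. Also by (2), each $x\in\mathfrak mW_O$ satisfies $\pm x\le g^{-n}w$ for all $n$. Put
$$M'=\{x\in W_O:\ x\ge-g^{-n}w\text{ for all }n\ge0\}.$$
This set is closed under addition and under multiplication by squares of elements of $O$. It contains $\mathfrak mW_O$ and $M\cap W_O$, but not $-w$. Its image $\overline M$ in $k^d$ is therefore a proper cone containing $C(Q_k)$.

We claim that
$$(1+a)\overline M\subseteq\overline M\qquad\text{for }a\in k,\ |a|<1. \tag{3}$$
Lift $a$ to $O$. Then $a^2\preceq1$, and for each $r$ we have $a^{2j}\prec g^{-r}$ for large $j$. Let $x\in M'$.

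Suppose first that $x\le g^{-n}w$ for all $n$. Applying (1) with $t=1$ to whichever of $\pm x$ is nonnegative gives
$$\pm2ax\le(1+a^2)g^{-n}w\le2g^{-n}w .$$
So $ax\in M'$, and hence $(1+a)x\in M'$.

Otherwise $g^{-r}w\le x\le g^rw$ for some $r$. If $x\le a^2x$, iteration gives
$$g^{-r}w\le x\le a^{2j}x\le a^{2j}g^rw\qquad\text{for all }j,$$
which is impossible. Hence $a^2x\le x$. Now (1) gives $-2ax\le(1+a^2)x\le2x$, that is, $(1+a)x\ge0$. This proves (3).

### Step 4. $Q$ is not weakly universal over $\widehat k$

Suppose it is. Then $C(Q_k)$ is dense in $\widehat k^{\,d}$. Choose $f_0,f_1,\dots,f_d\in C(Q_k)$ close to the residues of $-w,e_1,\dots,e_d$. If they are close enough, $f_1,\dots,f_d$ is a basis of $k^d$, and
$$f_0+\sum_{l=1}^d(1+a_l)f_l=0\qquad\text{with }a_l\in k,\ |a_l|<1.$$
By (3) every term lies in $\overline M$, hence in $\overline M\cap-\overline M$. So $\overline M=k^d$, a contradiction.

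It follows that $\widehat k$ is real. Indeed, over a nonreal field every cone is a subspace, and the values of $Q$ span. By Ostrowski's theorem and (V3), either $\widehat k\cong\mathbb R$, or $\widehat k$ is complete for a real valuation of rank one.

### Step 5. Return to $F$

By (V1), take a henselian extension $L$ of $(F,O)$ with residue field $\widehat k$ and divisible value group. By (V2), $L$ has a field of representatives containing $E$, and this field is $E$-isomorphic to $\widehat k$. By Step 4 and Corollary 2.2(b), $Q_L$ is not weakly universal.

If $\widehat k\cong\mathbb R$, then $L$ is real closed and contains some $F_P$. Otherwise the composite valuation on $L$ is henselian and real. Its restriction $v$ to $F$ is nontrivial, since $v(g)<0$, and $L$ contains $F_v$. In either case, $Q$ is not weakly universal over the subfield found. ∎

## 4. Proof of Theorem A

Let $Q_\sigma:A\to\operatorname{Sym}(A,\sigma)$ be the quadratic map $x\mapsto\sigma(x)x$.

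**Lemma 4.1.** *$\sigma$ is weakly isotropic if and only if $Q_\sigma$ is weakly universal.*

*Proof.* If $-1$ is a sum of values, $\sigma$ is weakly isotropic. For the converse, if $A$ is not simple then $A=B\times B^{\rm op}$ with the exchange involution, and $(a,a)=Q_\sigma((a,1))$.

So let $A$ be simple, and let $\sum_iQ_\sigma(x_i)=0$ with $x_1\ne0$. Write $1=\sum_j\sigma(b_j)x_1a_j$. For every $c\in A$,
$$\sum_j\Big(Q_\sigma(x_1a_jc+b_j)+\sum_{i>1}Q_\sigma(x_ia_jc)\Big)=\sum_jQ_\sigma(b_j)+c+\sigma(c).$$
The right side runs through $\operatorname{Sym}(A,\sigma)$. ∎

**Lemma 4.2.** *Let $(A,\sigma)$ be defined over a henselian field of residue characteristic 0, with a good order $\Lambda$. Then $\sigma$ is weakly isotropic if and only if its reduction $\bar\sigma$ is.*

*Proof.* For "only if", scale a relation and reduce it.

Conversely, let $(O,\mathfrak m)$ be the valuation ring. By Lemma 4.1 there are $x_i\in\Lambda$ with $z=1+\sum\sigma(x_i)x_i\in\mathfrak m\Lambda$. Write $z=\pi z_0$ with $\pi\in\mathfrak m$ and $z_0\in\Lambda$ symmetric. The ring $O[z_0]$ is commutative, finite over $O$, and fixed pointwise by $\sigma$. By Hensel's lemma it contains a unit $y$ with $y^2=1-z$. Then $\sigma(y)y+\sum\sigma(x_i)x_i=0$. ∎

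*Proof of Theorem A.* Necessity is clear. Suppose that $\sigma$ satisfies the local conditions but is strongly anisotropic. Let $\mathcal B$ be the set of real valuation rings of $F$ over whose henselization $\sigma$ is strongly anisotropic. It contains $F$.

The intersection $O$ of a chain $(O_i)$ in $\mathcal B$ is a real valuation ring. Extend $O$ to a valuation ring $\widetilde O$ of the algebraic closure. Each $O_i$ has a unique extension $\widetilde O_i\supseteq\widetilde O$, and $\bigcap\widetilde O_i=\widetilde O$. So the decomposition groups of the $\widetilde O_i$ form a chain whose intersection is that of $\widetilde O$. The henselization at $O$ is therefore the union of those at the $O_i$, and $O\in\mathcal B$.

By Zorn's lemma, $\mathcal B$ has a minimal element, with valuation $v$ and residue field $k$. By hypothesis the reduction at $v$ is good. By Lemma 4.2, $\bar\sigma$ is strongly anisotropic over $k$. By Theorem B and Lemma 4.1, it stays so over a field $k'$ which is either a real closure of $k$ or a henselization $k_u$ with $u$ real and nontrivial.

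Use (V1) to extend $F_v$ to a field $L$ with residue field $k'$. The good order extends to $L$, so $\sigma_L$ is strongly anisotropic by Lemma 4.2. In the first case $L$ is real closed, contradicting the condition at orderings. In the second case $L$ contains the henselization of $F$ at the composite of $v$ and $u$, contradicting minimality. ∎

**Corollary 4.3.** *Let $F$ be real. An element $a\in\operatorname{Sym}(A,\sigma)$ is a sum of hermitian squares $\sigma(x)x$ if and only if it is one in every $A\otimes F_P$, and in $A\otimes F_v$ for every nontrivial real valuation $v$.*

*Proof.* Choose an idempotent $e$ with $Aa=Ae$. Then $a=\sigma(e)ae$ and $aA=\sigma(e)A$. Consider
$$Q:Ae\oplus F\to W=\sigma(e)\operatorname{Sym}(A,\sigma)e,\qquad Q(x,\tau)=\sigma(x)x-\tau^2a .$$
Suppose $a=\sum\sigma(x_i)x_i$ over a real extension $L$. We may replace $x_i$ by $x_ie$. Then $((x_1,1),(x_2,0),\dots)$ is a zero of a multiple of $Q_L$.

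For $z\in A_Le$, the polar form at this zero sends $((x_iz,0))_i$ to $az+\sigma(az)$. These elements fill $W_L$, because $aA_Le=\sigma(e)A_Le$. So $Q_L$ is weakly universal by Corollary 2.2(a).

Under the local hypotheses, Theorem B now shows that $Q$ is weakly universal. Thus $a=c-sa$, where $c$ is a sum of hermitian squares and $s\in\Sigma$. So $a=c/(1+s)$ is a sum of hermitian squares. ∎

## 5. Proof of Theorem C

Let $h=\langle a_1,\dots,a_n\rangle$ be a nonsingular hermitian form over a division algebra with involution $(D,\theta)$. Put
$$Q_h:D^n\to D,\qquad Q_h(x)=\sum\theta(x_i)a_ix_i .$$
The adjoint involution is $X\mapsto H^{-1}\theta(X)^tH$, where $H=\operatorname{diag}(a_i)$. Looking at columns shows that, over any extension field, it is strongly anisotropic exactly when $Q_h$ is. Every strongly anisotropic involution arises in this way [KMRT, (4.2)], since exchange involutions and split symplectic involutions are isotropic.

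Let the base field $L$ be henselian, with residue field $k$ of characteristic 0. Its valuation $v$ extends uniquely to $D$, so $v\circ\theta=v$. Writing $\Gamma$ for value groups, Draxl's theorem [Dr] gives
$$[D:L]=[\overline D:k]\,[\Gamma_D:\Gamma_L]. \tag{4}$$
Consequently $D$ has an $L$-basis $(d_l)$ with $v(\sum\xi_ld_l)=\min_l(v(\xi_l)+v(d_l))$ for all $\xi_l\in L$.

The next lemma is the standard argument behind the hermitian Springer theorem for henselian fields; compare [La].

**Lemma 5.1.** *In this henselian setting, suppose $Q_h$ is strongly anisotropic. If $b_1,\dots,b_m$ are nonzero elements of the form $\theta(x)a_ix$, then $v(\sum b_j)=\min v(b_j)$.*

*Proof.* Suppose $v(b_1)$ is minimal and $s=\sum b_j$ has $v(s)>v(b_1)$. The element $z=b_1^{-1}s$ has positive value and is fixed by the involution $\theta'(x)=b_1^{-1}\theta(x)b_1$. By Hensel's lemma, $1-z=y^2$ with $y\in L(z)$. Then $\theta(y)b_1y=b_1y^2=b_1-s$. So $\theta(y)b_1y+b_2+\dots+b_m=0$, a contradiction. ∎

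*Proof of Theorem C.* Necessity is clear. Let $\sigma$ be strongly anisotropic over $F$, but weakly isotropic at all archimedean orderings. The real closure at a nonarchimedean ordering contains a henselization at a nontrivial real valuation. So Theorem A gives a nontrivial real $v$ with $\sigma$ strongly anisotropic over $F_v$. Being real, $v$ is trivial on $K$.

**Weights.** Over $F_v$, choose $(D,\theta)$, $h$ and $(d_l)$ as above. These data, and the identification of $\sigma$ with the adjoint involution of $h$, are defined over a finite subextension $F'$ of $F_v/F$. A real prime divisor of $F'$ restricts to one of $F$, with a smaller completion. So we may replace $F$ by $F'$.

Use the basis $(d_l)$ in $D$ and in each component of $D^n$. The coordinates of $Q_h$ are then forms $Q_l(x)=\sum_{i\le j}c_{ijl}x_ix_j$ with $c_{ijl}\in F$. Put $\beta_l=v(d_l)$. If the $i$-th basis vector of $D^n$ is $d_p$ in component $q$, put $\alpha_i=v(d_p)+\frac12v(a_q)$. For nonzero coefficients we have
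$$\delta_{ijl}:=v(c_{ijl})+\beta_l-\alpha_i-\alpha_j\ge0 .$$
By Lemma 5.1, every finite family of vectors $x^\nu$ over $F$ satisfies
$$\min_l\Big(v\Big(\sum_\nu Q_l(x^\nu)\Big)+\beta_l\Big)=2\min_{\nu,i}\big(v(x_i^\nu)+\alpha_i\big). \tag{5}$$

Choose $N\ge1$ and $t_i,r_l\in F^\times$ with $v(t_i)=N\alpha_i$ and $v(r_l)=N\beta_l$. For nonzero $c_{ijl}$, put $f_{ijl}=c_{ijl}^Nr_l/(t_it_j)$. Its value is $N\delta_{ijl}\ge0$.

**The prime divisor.** By Hironaka's theorem [Hi], $F/K$ has a smooth projective model with two properties. All $f_{ijl}$ define morphisms to $\mathbb P^1$. The zeros and poles of all $t_i$, $r_l$ and nonzero $c_{ijl}$ lie in a simple normal crossings divisor.

Let $R$ be the local ring at the centre of $v$. Its residue field $\kappa$ is real, and all $f_{ijl}$ lie in $R$. For suitable regular parameters $z_1,\dots,z_m$, with $m\ge1$, each $t_i$, $r_l$ and nonzero $c_{ijl}$ is a *monomial*, meaning a unit of $R$ times a product of integer powers of the $z_p$.

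The order function of $R$ is a real prime divisor $u$, with purely transcendental residue field $\kappa(z_2/z_1,\dots,z_m/z_1)$. We show that $Q_h$ is strongly anisotropic over $\widehat F_u$.

Compose $u$ with the lexicographic monomial valuation of its residue field. This gives a valuation $v'$ on $\widehat F_u$ that dominates $R$. It has residue field $\kappa$, and its value group is free on the $v'(z_p)$. Define a linear map
$$\varphi:\Gamma_{v'}\otimes\mathbb Q\to\Gamma_v\otimes\mathbb Q,\qquad\varphi(v'(z_p))=v(z_p).$$
Then $\varphi(v'(y))=v(y)$ for every monomial $y$.

Put $\alpha_i'=v'(t_i)/N$ and $\beta_l'=v'(r_l)/N$, so that $\varphi(\alpha'_i)=\alpha_i$ and $\varphi(\beta'_l)=\beta_l$. We have
$$v'(c_{ijl})+\beta'_l-\alpha'_i-\alpha'_j=v'(f_{ijl})/N\ge0 .$$
Equality holds exactly when $f_{ijl}\in R^\times$, that is, when $\delta_{ijl}=0$.

**Transfer of a relation.** Suppose $\sum_\nu Q_h(x^\nu)=0$ nontrivially over $\widehat F_u$. Put $\mu'=\min(v'(x_i^\nu)+\alpha_i')$ and $\mu=\varphi(\mu')$. Where this minimum is attained, choose a monomial $y_i^\nu$ with $v'(x_i^\nu-y_i^\nu)>v'(x_i^\nu)$. Elsewhere put $y_i^\nu=0$. Every nonzero $y_i^\nu$ satisfies $v(y_i^\nu)+\alpha_i=\mu$.

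Fix $l$, and let $S_l$ be the sum of the nonzero terms $c_{ijl}y_i^\nu y_j^\nu$ with $\delta_{ijl}=0$. Each of these terms has $v'$-value $2\mu'-\beta'_l$. The relation $\sum_\nu Q_l(x^\nu)=0$ gives $v'(S_l)>2\mu'-\beta'_l$.

Monomials of equal $v'$-value differ by a unit of $R$. So $S_l$ is zero, or it is one of its terms times an element of the maximal ideal of $R$. Hence $v(S_l)>2\mu-\beta_l$.

The remaining nonzero terms of $\sum_\nu Q_l(y^\nu)$ have $v$-value $2\mu-\beta_l+\delta_{ijl}>2\mu-\beta_l$. Thus, for the family $(y^\nu)$, the left side of (5) exceeds $2\mu$ while the right side equals $2\mu$. This is a contradiction. ∎

## 6. Extensions of odd degree

### Proof of Theorem D(a)

A counterexample $(A,\sigma,L/F)$ descends to a finitely generated field, keeping the index. So let $F$ be finitely generated over $\mathbb Q$, and use induction on its transcendence degree. The field $F$ is real, since $\sigma$ is strongly anisotropic.

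If $\sigma$ is strongly anisotropic over some $F_P$, we are done, because the odd-degree extension $L$ embeds in $F_P$. By Theorem C, this covers transcendence degree 0.

Otherwise Theorem C gives a real prime divisor such that $\sigma$ is strongly anisotropic over the completion, which we now call $K$. The field $L$ embeds in an odd-degree extension $K'/K$. Let $k'/k$ be the residue extension, $e$ the ramification index, and $\pi$ a uniformizer of $K'$. Represent $\sigma_K$ by a form $h$ over $(D,\theta)$ as in Section 5. Then $[D:K]$ is a power of 2.

The tensor product of a division algebra and a field of coprime dimensions is a division algebra. So $D'=D\otimes_KK'$ is a division algebra, and by (4) so is $\overline D\otimes_kk'$. The latter therefore embeds in $\overline{D'}$. By coprimality we also have $\Gamma_D\cap\Gamma_{K'}=\Gamma_K$. Comparing (4) for $D$ and $D'$ gives
$$\overline{D'}=\overline D\otimes_kk',\qquad\Gamma_{D'}=\Gamma_D+\Gamma_{K'} .$$
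In particular, $\Gamma_{D'}/\Gamma_D$ is cyclic of odd order $e$, generated by $v(\pi)$.

Suppose $\sum\theta(x_i)a_ix_i=0$, where the $x_i\in D'$ are nonzero and the $a_i$ are entries of $h$, with repetitions allowed. Write $x_i=d_iy_i\pi^{m_i}$ with $d_i\in D^\times$, $v(y_i)=0$ and $0\le m_i<e$. Put $b_i=\theta(d_i)a_id_i$. The $i$-th term has value $v(b_i)+2m_iv(\pi)$.

Let $I$ index the terms of least value, and say $1\in I$. Since $e$ is odd, $m_i=m_1$ and $v(b_i)=v(b_1)$ for all $i\in I$. Put $\theta'(x)=b_1^{-1}\theta(x)b_1$ and $c_i=b_1^{-1}b_i$. For $i\in I$, the element $c_i$ is a $\theta'$-symmetric unit. Multiplying the relation on the left by $b_1^{-1}\pi^{-2m_1}$ and reducing gives
$$\sum_{i\in I}\bar\theta'(\bar y_i)\,\bar c_i\,\bar y_i=0\quad\text{in }\overline D\otimes_kk' .$$

Let $k_0$ be the subfield of the centre of $\overline D$ fixed by $\bar\theta'$. Both $[k_0:k]$ and $\operatorname{ind}\overline D$ are powers of 2. So the form $\langle\bar c_i\rangle_{i\in I}$ over $(\overline D,\bar\theta')$ becomes isotropic over the odd-degree field extension $k_0\otimes_kk'$ of $k_0$. The field $k_0$ is finitely generated, of smaller transcendence degree than $F$. By induction, this form is weakly isotropic over $k_0$.

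Lift such a relation to $D$ and multiply it on the left by $b_1$. We obtain a nonempty sum of elements $\theta(y)b_iy$, all of value $v(b_1)$, whose value exceeds $v(b_1)$. This contradicts Lemma 5.1. So $\sigma$ is strongly anisotropic over $K'$, hence over $L$. ∎

The anisotropic splitting conjecture follows for strongly anisotropic involutions.

**Corollary 6.1.** *A strongly anisotropic orthogonal involution on $A$ stays strongly anisotropic over the function field of the Severi–Brauer variety of $A$.*

*Proof.* Karpenko [Ka] proved that an orthogonal involution which is isotropic over every splitting field is isotropic over some extension of odd degree. Isotropy over the function field implies isotropy over every splitting field, since the variety becomes rational there. Apply this to $(M_N(F),\text{transpose})\otimes(A,\sigma)$ for each $N$, and use Theorem D(a). ∎

### Proof of Theorem D(b)

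Let $F=\mathbb Q(t)$, and let $\omega$ be a primitive cube root of unity. Let $D$ be the symbol algebra over $F(\omega)$ given by
$$x^3=2,\qquad y^3=t,\qquad yx=\omega xy .$$
The rules $\sigma(x)=x$, $\sigma(y)=y$, $\sigma(\omega)=\omega^{-1}$ respect these relations and define a unitary $F$-linear involution.

**The involution is strongly anisotropic over $F$.** Embed $Z=\mathbb Q(\omega,x)$ in $\mathbb C$ by sending $x$ to the real cube root of 2. Then $\sigma$ acts on $Z$ as complex conjugation. The algebra $D$ is obtained from the skew polynomial ring $Z[y]$ by inverting the nonzero elements of $\mathbb Q[t]$. It is therefore a finite-dimensional domain, hence a division algebra.

Take $z_i\in D$, not all zero. Clearing denominators, assume $z_i\in Z[y]$. Let $m$ be their largest degree, and write $z_i=c_iy^m+(\text{lower terms})$. The term of degree $2m$ in $\sum\sigma(z_i)z_i$ is
$$y^m\Big(\sum|c_i|^2\Big)y^m\ne0 .$$
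So every $N\times\langle1\rangle$ is anisotropic.

**It is isotropic over every extension containing a cube root $\rho$ of 2.** Put $\xi=x/\rho$, so that $\xi^3=1$. The nonzero element $z=1+\omega\xi+\omega^2\xi^2$ satisfies $\sigma(z)z=0$.

**The extension.** Write $n=2r+3$ with $r\ge0$. Embed $F$ in $L=\mathbb Q(s)$ by
$$t=\frac{(s^3-2)(s^2+1)^r}{(s^3+2)(s^2+2)^r}.$$
The numerator and denominator are coprime of degree $n$, so $[L:F]=n$. We check the conditions of Theorem A over $L$.

Every real closure of $L$ contains a cube root of 2, so $\sigma$ is isotropic there.

A nontrivial real valuation $v$ of $L$ is trivial on $\mathbb Q$. It therefore corresponds to a closed point of $\mathbb P^1_{\mathbb Q}$ with real residue field. If $v(t)=0$, the order generated by $\omega,x,y$ is good, since its reduction is again a symbol algebra with unitary involution.

If $v(t)\ne0$, the point is $s^3=2$ or $s^3=-2$. Indeed, $t(\infty)=1$, and the points $s^2=-1$ and $s^2=-2$ are not real. In both cases the residue field contains a cube root of 2. By Hensel's lemma so does $L_v$, and $\sigma$ is isotropic over $L_v$.

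By Theorem A, $\sigma_L$ is weakly isotropic. That is, some $N\times\langle1\rangle$ becomes isotropic over $L$. ∎
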